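# The Lagarias–Rains positivity theorem from the ratio of two Kolmogorov variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Rains proved that, in negative weight, the two-variable zeta function of $\mathbb Q$ is positive on its critical line. After normalization it is an infinitely divisible probability density, whose canonical measure is given by the Riemann zeta function. We give a short proof of the full theorem from one identity, $\log\theta(e^{2r})=\mathbb E(Y-r)^+$, in which $Y$ is a difference of two independent, identically distributed variables. Infinite divisibility and positivity follow without any use of the Riemann zeta function.

## 1. The theorem, its known proof, and what is new

Put $\theta(t)=\sum_{n\in\mathbb Z}e^{-\pi n^2t}$ and $\hat\zeta(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The two-variable zeta function of van der Geer and Schoof [4], normalized as in [5], is
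$$
Z(w,s)=\int_0^\infty\theta(t^2)^s\,\theta(t^{-2})^{w-s}\,\frac{dt}{t}
\qquad(\Re w<\Re s<0).
$$
Set $\xi(w,s)=\frac{s(s-w)}{2w}Z(w,s)$. Removable singularities are always filled in by continuity.

We recall some terminology [3, Ch. XVII]. The *canonical measure* of an infinitely divisible characteristic function $f$ is the unique locally finite measure $M\ge0$ with $\int_{|x|>1}x^{-2}M\{dx\}<\infty$ such that, for some real $b$,
$$
\log f(r)=ibr+\int_{\mathbb R}\frac{e^{irx}-1-ir\sin x}{x^2}\,M\{dx\}. \tag{1}
$$
The *Khintchine measure* is $M\{dx\}/(1+x^2)$.

**Theorem** (Lagarias–Rains). *Let $f(r)=\theta(1)\big/\sqrt{\theta(e^{2r})\theta(e^{-2r})}$.*

**(a)** *We have $f(r)=\theta(1)e^{r/2}/\theta(e^{-2r})=\theta(1)e^{-r/2}/\theta(e^{2r})$. For $u>0$ and real $x$,*
$$
Z\left(-u,-\tfrac u2+ix\right)=\theta(1)^{-u}\int_{\mathbb R}f(r)^ue^{-irx}\,dr .
$$

**(b)** *$f$ is the characteristic function of an infinitely divisible law with finite second moment.*

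**(c)** *$Z(-u,-\frac u2+ix)>0$ for all $u>0$ and all real $x$.*

**(d)** *The canonical measure of $f$ is $M(x)\,dx$, so its Khintchine measure is $M(x)\,dx/(1+x^2)$, where*
$$
M(x)=\frac{x^2}{8\pi}\,\bigl|1-2^{1+ix/2}\bigr|^2\,\bigl|\hat\zeta(ix/2)\bigr|^2 .
$$

**(e)** *$\xi$ extends to an entire function on $\mathbb C^2$, and*
$$
\xi(0,s)=-\frac{s^2}{8}\,(1-2^{1+s/2})(1-2^{1-s/2})\,\hat\zeta(s/2)\,\hat\zeta(-s/2).
$$
*In particular, $M(x)=\xi(0,ix)/\pi$.*

This is the whole of the main theorem, Theorem 1.2 of [5], together with the continuation and the formula in its Theorem 1.1.

### The known proof

The only earlier proof I know is the original one. Later work such as [6] cites [5] but treats other distributions. The proof in [5] has three stages.

1. Jacobi's triple product expresses the coefficients of $\log\theta$ as divisor sums. Their Dirichlet series is factored as an Euler product. The duplication formula for $\Gamma$ and the functional equation of $\zeta$ then give the formula in (e) (Lemma 5.2, Theorem 5.1).
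2. Regularized integral representations and Schwartz-class estimates identify $\xi(0,ix)$ with a Fourier transform of $(\log f)''$ and justify inverting it (Theorems 2.2, 4.3, 4.4 and Lemmas 4.5–4.7).
3. The formula in (e) turns out to be a squared modulus on the imaginary axis, so a criterion of Feller applies (Theorem 7.4).

The second stage is more general than necessary and could be trimmed. Even then, positivity would appear only after the full evaluation in the first stage.

### What is new

We replace these stages by a direct proof of
$$
\log\theta(e^{2r})=\mathbb E\,(Y-r)^+,\qquad Y=\tfrac12\log K-\tfrac12\log K'.
$$
Here $a^+=\max(a,0)$, and $K,K'$ are independent with Kolmogorov's distribution, the law of the maximum modulus of a Brownian bridge. No fact about Brownian motion is needed.

The identity explains the squared modulus in (d): $2\pi M$ is the characteristic function of a difference of two independent copies of one variable. The Lévy–Khintchine formula for $f$ follows by Tonelli's theorem, with no transform to invert. We use no divisor sums, Euler product, duplication formula, functional equation of $\zeta$, or Schwartz estimates. The transformation law of $\theta$, an input in [5], becomes a consequence of the symmetry of $Y$.

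I have not found this identity in the literature. In hindsight it could be deduced from (e) and the known moments of $K$. The simplification comes from proving it first, in a few lines.

Several ingredients are known. The Laplace and Mellin transforms (5) and (10), rederived below, are in Biane, Pitman and Yor [2, Table 1]. The product form of Kolmogorov's distribution function is recalled in [7]. The Fourier formula for $\mathbb E|Y-r|$ is the standard device behind the energy distance [8]. The convolution argument for strict positivity in Step 3 is taken from [5], as is Riemann's splitting of the integral in Step 5.

### Inputs

Apart from basic analysis and basic facts about characteristic functions, we use two textbook formulas. The first is Euler's partial fraction expansion
$$
\frac{\pi a}{\sinh\pi a}=\sum_{m\in\mathbb Z}\frac{(-1)^ma^2}{a^2+m^2}\qquad(a>0). \tag{2}
$$
The second is Gauss's special case of the triple product [1, Cor. 2.10],
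$$
\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\prod_{n\ge1}\frac{1-q^n}{1+q^n}\qquad(-1<q<1). \tag{3}
$$
Its short classical proof is in the appendix. No result of [5] is assumed.

## 2. The identity

By (3), for $v>0$,
$$
F(v):=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi n^2v}=\prod_{n\ge1}\tanh\frac{\pi nv}{2}.
$$
Thus $F$ increases continuously from $0$ to $1$. Let $V,V'$ be independent positive variables with distribution function $F$. (So $V$ has the law of $2K^2/\pi$.) Put
$$
Y=\tfrac14\log V-\tfrac14\log V',\qquad \Phi(s)=\mathbb E\,V^{s/4},\qquad \ell(r)=\log\theta(e^{2r}).
$$

The partial sums of the alternating series
$$
\mathbb P(V>v)=2\sum_{n\ge1}(-1)^{n-1}e^{-\pi n^2v} \tag{4}
$$
lie in $[0,2e^{-\pi v}]$. By dominated convergence, this justifies each termwise integration below.

The product gives $F(v)\le N!\,(\pi v/2)^N$ for every $N$. Together with $\mathbb P(V>v)\le2e^{-\pi v}$, this shows that $V$ has finite moments of all real orders. Hence $\Phi$ is entire, and $Y$ is a symmetric variable with
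$$
\mathbb E\,e^{sY}=\Phi(s)\Phi(-s)\qquad(s\in\mathbb C).
$$

Finally, (2) gives, for $a>0$,
$$
\mathbb E\,e^{-\pi a^2V}=\pi a^2\int_0^\infty e^{-\pi a^2v}F(v)\,dv
=\sum_{m\in\mathbb Z}\frac{(-1)^ma^2}{a^2+m^2}=\frac{\pi a}{\sinh\pi a}. \tag{5}
$$

**Lemma.** *For every real $r$, $\ \ell(r)=\mathbb E(Y-r)^+$.*

*Proof.* Put $t=e^{2r}$. Taking $q=-e^{-\pi t}$ in (3) gives
$$
\ell(r)=\sum_{n\ge1}(-1)^n\log\tanh\frac{\pi nt}{2}.
$$
Differentiate in $r$; the differentiated series converges locally uniformly. Using (5), and then (4) with $v=t^2V'$, we get
$$
-\ell'(r)=2\sum_{n\ge1}(-1)^{n-1}\frac{\pi nt}{\sinh\pi nt}
=2\sum_{n\ge1}(-1)^{n-1}\,\mathbb E\,e^{-\pi n^2t^2V'}
=\mathbb P(V>t^2V')=\mathbb P(Y>r).
$$
Since $\ell(+\infty)=0$, it follows that $\ell(r)=\int_r^\infty\mathbb P(Y>y)\,dy=\mathbb E(Y-r)^+$. ∎

## 3. Proof of the theorem

### Step 1. Proof of (a)

Since $a^+=(|a|+a)/2$ and $\mathbb EY=0$, the lemma says that
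$$
\ell(r)+\tfrac r2=\tfrac12\,\mathbb E|Y-r|. \tag{6}
$$
The right side is even in $r$, so $\ell(-r)=\ell(r)+r$. Hence the three expressions for $f$ agree. As $\theta\ge1$, they also give $f(r)\le\theta(1)e^{-|r|/2}$.

Substituting $t=e^r$ in the definition of $Z$ gives
$$
Z(w,s)=\int_{\mathbb R}e^{s\ell(r)+(w-s)\ell(-r)}\,dr. \tag{7}
$$
For $w=-u$ and $s=-\frac u2+ix$, the exponent is $-\frac u2\bigl(\ell(r)+\ell(-r)\bigr)-irx$. This proves (a).

### Step 2. Proof of (b)

By (6), $\log f(r)=\frac12\bigl(\mathbb E|Y|-\mathbb E|Y-r|\bigr)$. For real $a$ and $x$ we have
$$
|a|=\frac1\pi\int_{\mathbb R}\frac{1-\cos ax}{x^2}\,dx,
\qquad
\mathbb E\cos\bigl(x(Y-r)\bigr)=|\Phi(ix)|^2\cos rx,
$$
the latter because $\mathbb E\,e^{ixY}=|\Phi(ix)|^2$. By Tonelli's theorem,
$$
\mathbb E|Y-r|=\frac1\pi\int_{\mathbb R}\frac{1-|\Phi(ix)|^2\cos rx}{x^2}\,dx .
$$
Subtracting this from the case $r=0$ yields
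$$
\log f(r)=\int_{\mathbb R}\frac{\cos rx-1}{x^2}\,M(x)\,dx,
\qquad M(x):=\frac{|\Phi(ix)|^2}{2\pi}. \tag{8}
$$

The function $M$ is even and $0\le M\le\frac1{2\pi}$, so (8) is a Lévy–Khintchine formula. Explicitly, for $u>0$, the continuous function $f^u$ is the limit as $\varepsilon\to0$ of the compound Poisson characteristic functions
$$
\exp\Bigl(u\int_{|x|>\varepsilon}(e^{irx}-1)\,\frac{M(x)}{x^2}\,dx\Bigr).
$$
By Lévy's continuity theorem, $f^u$ is the characteristic function of a law $\mu_u$. Thus $\mu_1$ is infinitely divisible. Since $f$ is smooth and even, Fatou's lemma gives
$$
\int x^2\,d\mu_1(x)\le\lim_{r\to0}\frac{2(1-f(r))}{r^2}=-f''(0)<\infty .
$$

### Step 3. Proof of (c)

Since $f^u$ is integrable, $\mu_u$ has the bounded continuous density
$$
p_u(x)=\frac1{2\pi}\int_{\mathbb R}f(r)^ue^{-irx}\,dr
=\frac{\theta(1)^u}{2\pi}\,Z\left(-u,-\tfrac u2+ix\right). \tag{9}
$$
The bound $f(r)\le\theta(1)e^{-|r|/2}$ makes $p_u$ holomorphic in $|\Im x|<u/2$. Its zeros are therefore isolated, so $p_u>0$ almost everywhere on $\mathbb R$, for every $u>0$.

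Now $\mu_u=\mu_{u/2}*\mu_{u/2}$. Both $p_u$ and $p_{u/2}*p_{u/2}$ are continuous, so for every real $x$,
$$
p_u(x)=\int_{\mathbb R}p_{u/2}(y)\,p_{u/2}(x-y)\,dy>0 .
$$

### Step 4. Proof of (d)

Since $M$ is even and bounded, (8) is (1) with $b=0$ and $M\{dx\}=M(x)\,dx$. It remains to compute $\Phi$, and only here does $\zeta$ enter. For $\Re s>2$, (4) gives
$$
\Phi(s)=\frac s4\int_0^\infty v^{s/4-1}\,\mathbb P(V>v)\,dv
=\frac s2\,\pi^{-s/4}\,\Gamma\!\left(\frac s4\right)\sum_{n\ge1}\frac{(-1)^{n-1}}{n^{s/2}} .
$$
Therefore
$$
\Phi(s)=\frac s2\,(1-2^{1-s/2})\,\hat\zeta(s/2), \tag{10}
$$
and this holds for all $s$ because $\Phi$ is entire. Inserting (10) in (8) and using $|1-2^{1-ix/2}|=|1-2^{1+ix/2}|$ proves (d).

### Step 5. Proof of (e)

Split (7) at $r=0$ and use $\ell(-r)=\ell(r)+r$. For $\Re w<\Re s<0$ this gives
$$
Z(w,s)=\int_0^\infty e^{w\ell(r)}\bigl(e^{sr}+e^{(w-s)r}\bigr)\,dr .
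$$
With $1$ in place of $e^{w\ell(r)}$, the integral equals $\frac{w}{s(s-w)}$. Hence
$$
\xi(w,s)=\frac12+\frac{s(s-w)}2\int_0^\infty\frac{e^{w\ell(r)}-1}{w}\,\bigl(e^{sr}+e^{(w-s)r}\bigr)\,dr .
$$
The quotient $(e^{w\ell}-1)/w$ is entire in $w$ and has modulus at most $\ell e^{|w|\ell}$. Also $0\le\ell(r)=O\bigl(\exp(-\pi e^{2r})\bigr)$ for $r\ge0$. So the last integral converges locally uniformly on $\mathbb C^2$, and $\xi$ is entire.

Now set $w=0$. For real $y$ we have $s^2\int_0^\infty(y-r)^+\cosh(sr)\,dr=\cosh(sy^+)-1$. The lemma, Fubini's theorem and the symmetry of $Y$ therefore give
$$
\begin{aligned}
\xi(0,s)&=\frac12+s^2\int_0^\infty\mathbb E(Y-r)^+\cosh(sr)\,dr\\
&=\frac12+\mathbb E\bigl[\cosh(sY^+)-1\bigr]
=\frac12\,\mathbb E\,e^{sY}=\frac12\,\Phi(s)\Phi(-s).
\end{aligned}
$$
By (10), this is the formula in (e). By (8), $\xi(0,ix)=\frac12|\Phi(ix)|^2=\pi M(x)$. ∎

**Remark.** The proof shows in addition that $2\xi(0,ix)$ is itself a characteristic function, that of $Y$. So $0\le\xi(0,ix)\le\xi(0,0)=\frac12$. Theorem 1.1 of [5] also records that $\xi(0,ix)\ne0$. As there, this follows from (e) and the classical fact that $\hat\zeta(iy)=\hat\zeta(1-iy)\neq0$ for real $y\ne0$. It is not part of the main theorem and is not used above.

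## Appendix. Proof of Gauss's formula (3)

This is the classical argument of Gauss and Cauchy. Let $q$ be real with $0<|q|<1$, put $Q_n=\prod_{k=1}^n(1-q^{2k})$, and write
$$
P(z)=\prod_{k=1}^N(1+zq^{2k-1})(1+z^{-1}q^{2k-1})=\sum_{|j|\le N}a_jz^j .
$$
Then $(qz+q^{2N})P(q^2z)=(1+zq^{2N+1})P(z)$. Comparing coefficients gives
$$
a_j\,(1-q^{2N+2j})=a_{j-1}\,q^{2j-1}(1-q^{2N-2j+2}).
$$
Since $a_N=q^{N^2}$, we obtain $a_j=q^{j^2}Q_{2N}/(Q_{N+j}Q_{N-j})$. In particular $|a_j|\le|q|^{j^2}/Q_\infty^2$, and $a_j\to q^{j^2}/Q_\infty$ as $N\to\infty$. Taking $z=-1$ and using dominated convergence,
$$
\sum_{j\in\mathbb Z}(-1)^jq^{j^2}=Q_\infty\prod_{k\ge1}(1-q^{2k-1})^2
=\prod_{n\ge1}\frac{(1-q^n)^2}{1-q^{2n}}=\prod_{n\ge1}\frac{1-q^n}{1+q^n}.\qquad ∎
$$
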